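\documentclass[12pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\arabic{equation})]}{\end{enumerate}}
\newenvironment{proof}{\noindent{\bf Proof.\/}}{\qed\medskip}
\newcommand{\refeq}[1]{(\ref{eq:#1})}

\def\qed{\ \ \vrule width.2cm height.2cm depth0cm}
\def\Zset{{\mathbb Z}}
\def\Pscr{\mathcal{P}}

\begin{document}

\title{\Large A short proof of the max-min relation for\\
free multiflows in bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bidirected graph with a set $T$ of terminals is {\em inner Eulerian} if
indegree and outdegree agree at every node outside $T$. Babenko and
Karzanov proved that the largest number of edge-disjoint $T$-paths in
such a graph is $\frac12\sum_{s\in T}\lambda(s)$, where $\lambda(s)$ is
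the least size of a cut separating $s$ from the other terminals. Their
result contains the theorems of Cherkassky and Lov\'asz on graphs and of
Lomonosov on digraphs.

We prove it by a short induction. One pair of edges is split off. Either
no $\lambda(s)$ drops, or the splitting exposes a minimum cut that divides
the problem into two smaller ones. The proof needs no augmenting
procedure, Eulerian decomposition or uncrossing, and it does not use
Menger's theorem.
\end{abstract}

\noindent{\em Keywords}: bidirected graph, skew-symmetric graph,
edge-disjoint paths, multiflow, splitting-off.

\medskip
\noindent{\em AMS Subject Classification}: 90C27, 05C40


\section{{\Large\rm Introduction}} \label{sec:intr}

Let $G=(V,E)$ be a finite graph or digraph, possibly with parallel edges.
Fix a set $T$ of at least two nodes, the {\em terminals}, and call the
other nodes {\em inner}. The pair $(G,T)$ is {\em inner Eulerian} if every
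inner node has even degree or, in the directed case, equal indegree and
outdegree. A $T$-{\em path} joins two different terminals and has only
inner nodes in between.

For $X\subseteq V$, the {\em cut} $\delta(X)$ consists of the edges between
$X$ and $V-X$, whatever their directions, and we put $d(X):=|\delta(X)|$.
A set $X$ whose only terminal is $s$ is an $s$-{\em set}, and $\lambda(s)$
denotes the least value of $d(X)$ over the $s$-sets. The following fact is
due to Cherkassky~\cite{cher-77} and Lov\'asz~\cite{lov-76} in the
undirected case and to Lomonosov~\cite{lom-85} in the directed one (see
also Frank~\cite{fra-89}):
\begin{numitem} \label{eq:CLL}
an inner Eulerian pair $(G,T)$ has $\frac12\sum_{s\in T}\lambda(s)$
pairwise edge-disjoint $T$-paths, and no more.
\end{numitem}

Babenko and Karzanov~\cite{BK-07} carried this relation over to the
bidirected graphs of Edmonds and Johnson~\cite{EJ-70}. Our aim is a
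simpler proof of their theorem.

In a {\em bidirected} graph each of the two ends of an edge has its own
direction: it either {\em enters} or {\em leaves} its node. As
in~\cite{BK-07}, the two ends of a loop are directed alike (other loops
are of no use to $T$-paths). The indegree and outdegree of a node count
the ends entering and leaving it, $\deg(v)$ is their sum, and $(G,T)$ is
{\em inner Eulerian} if the two counts agree at each inner node.

Two edges make a {\em transit pair} at $v$ if one enters $v$ and the other
leaves $v$. A {\em walk} is a sequence $(v_0,e_1,v_1,\ldots,e_k,v_k)$ in
which $e_i$ has ends $v_{i-1},v_i$ and, for $0<i<k$, the pair
$e_i,e_{i+1}$ is transit at $v_i$. The reverse of a walk is again a walk.
A $T$-{\em walk} is one in which $v_0,v_k$ are different terminals and
$v_1,\ldots,v_{k-1}$ are inner. A $T$-{\em path} is a $T$-walk that repeats
no edge; it may repeat nodes. Cuts and the numbers $\lambda(s)$ are those
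of the underlying undirected graph.

\begin{theorem}[Babenko and Karzanov~\cite{BK-07}] \label{tm:main}
If $G$ is bidirected and $(G,T)$ is inner Eulerian, then the maximum number
of pairwise edge-disjoint $T$-paths in $G$ equals
$\frac12\sum_{s\in T}\lambda(s)$.
\end{theorem}

\noindent{\bf Remark 1.} Both cases of~\refeq{CLL} follow, as noted
in~\cite{BK-07}. Digraphs are bidirected graphs. In an undirected graph,
let every edge leave both its ends and attach $\deg(v)/2$ entering loops
to each inner node $v$. The cuts do not change, and every bidirected
$T$-path contains an ordinary one.

\medskip
The proof in~\cite{BK-07}, the only earlier one known to us for bidirected
graphs, is an augmenting argument. It decomposes the edge set into paths
and cycles, looks for a minimal augmenting sequence of nodes, and reroutes
the decomposition along that sequence while maintaining several
invariants. When no such sequence exists, it extracts a saturated cut. For
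graphs and digraphs there is a second route, that of
Lov\'asz~\cite{lov-76} and Frank~\cite{fra-89}. They show, by uncrossing
minimum cuts, that some pair of edges can be split off with no loss of
connectivity.

We also split off a pair of edges, but we never have to show that a
harmless pair exists. If the first pair we try does harm, then the cut it
harms is a minimum cut with at least two nodes on each side, and induction
applies to both sides. This replaces the augmentation of the first
approach and the uncrossing of the second.

The individual tools are old. Splitting-off and the parity
observation~\refeq{par} below go back to Lov\'asz~\cite{lov-76}. Shrinking
each side of a minimum cut and gluing the two solutions is the recursive
step in the algorithms of Karzanov~\cite{kar-79}, Ibaraki, Karzanov and
Nagamochi~\cite{IKN-98}, and~\cite{BK-07}. There the cut divides the
terminals, and the case of three terminals needs its own argument; here
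the cut isolates one terminal, and the base case is trivial. Distinguishing
whether a nontrivial minimum cut exists is familiar from inductive proofs
of Menger's theorem, such as Dirac's~\cite{dir-66}. Jo\'o~\cite{joo-21}
combines shrinking with parity in his extension of~\refeq{CLL} to countable
undirected graphs, relying on Menger's theorem and related linkage
results. Our contribution is to arrange these tools into one self-contained
induction that works for bidirected graphs.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{tm:main}.
Section~\ref{sec:cor} deduces the capacitated and skew-symmetric forms of
the relation. The fast algorithm that is also given in~\cite{BK-07} is not
treated here.


\section{{\Large\rm Proof of Theorem~\ref{tm:main}}} \label{sec:proof}

A {\em packing} is a set of pairwise edge-disjoint $T$-paths. A $T$-path
with an end at $s$ meets the cut of every $s$-set, so at most $\lambda(s)$
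paths of a packing end at $s$. It therefore suffices to find a {\em full}
packing, one in which each terminal $s$ is an end of at least $\lambda(s)$
paths. We use induction on $|V|+|E|$. Since inner nodes have even degrees,
\begin{equation} \label{eq:par}
d(X)\equiv\sum\nolimits_{x\in X}\deg(x)\equiv\deg(s)\pmod 2
\qquad\mbox{for every $s$-set $X$.}
\end{equation}

If no edge joins a terminal to an inner node, then the edges between
different terminals form a full packing. So let an edge $e$ join a terminal
$u$ to an inner node $v$. Choose an edge $f$ that makes a transit pair with
$e$ at $v$, with its other end $w$ different from $u$ if possible ($w=v$ if
$f$ is a loop). {\em Split off} this pair: delete $e,f$ and, if $w\ne u$,
add an edge $g$ between $u$ and $w$, directed like $e$ at $u$ and like $f$
at $w$. The new graph $G'$ is inner Eulerian and has fewer edges. Its cut
function $d'$ satisfies
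\begin{numitem} \label{eq:drop}
$d'(X)=d(X)-2$ if $X$ separates $v$ from both $u$ and $w$, and
$d'(X)=d(X)$ otherwise.
\end{numitem}

\noindent{\em Case 1: $d'(X)\ge\lambda(s)$ for all $s\in T$ and all
$s$-sets $X$.} By induction $G'$ has a full packing. Replacing $g$, if it
is used, by $e,v,f$ gives a full packing in $G$.

\medskip
\noindent{\em Case 2: $d'(X)<\lambda(s)$ for some $s\in T$ and some $s$-set
$X$.} By~\refeq{drop}, $X$ separates $v$ from $u,w$, and
$d(X)\le\lambda(s)+1$. Hence $d(X)=\lambda(s)$ by~\refeq{par}.

Both $X$ and $V-X$ have at least two nodes. Indeed, the side containing $v$
also contains a terminal. If the other side were $\{u\}$, then $w=u$, so
every edge making a transit pair with $e$ at $v$ would join $v$ to $u$.
These edges and $e$ account for more than half of $\deg(v)$. Moving $v$ to
the side of $u$ would then give an $s$-set with a smaller cut, which is
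impossible.

Form $G_1$ from $G$ by shrinking $X$ into the terminal $s$, and $G_2$ by
shrinking $V-X$ into a new terminal $z$. Edges inside the shrunk set are
deleted, and the others keep their directions. The pairs $(G_1,T)$ and
$(G_2,\{s,z\})$ are inner Eulerian and smaller than $(G,T)$, so they have
full packings $\Pscr_1$ and $\Pscr_2$. Shrinking creates no new cuts.
Therefore each $t\in T$ is an end of at least $\lambda(t)$ paths of
$\Pscr_1$, and $\Pscr_2$ has at least $\lambda(s)$ paths.

In either graph, the edges at the shrunk node are just the $\lambda(s)$
edges of $\delta(X)$. So each $a\in\delta(X)$ is the last edge of exactly
one path of $\Pscr_2$, read from $s$ to $z$, and the first edge of exactly
one path of $\Pscr_1$, read from $s$. Glue these two paths along $a$. The
result is a $T$-path in $G$, because each pair of consecutive edges in it
is inherited from one of the two. Outside $\delta(X)$ the graphs $G_1,G_2$
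share no edge. Thus the glued paths and the paths of $\Pscr_1$ avoiding $s$
form a packing in $G$. It joins the same pairs of terminals as $\Pscr_1$,
so it is full. \qed

\medskip
\noindent{\bf Remark 2.} The proof gives a polynomial algorithm for the
uncapacitated problem. Choosing between the cases takes $O(|T|)$ minimum
cut computations. In Case~2 the inner nodes of $G$ are divided between
$G_1$ and $G_2$, and each receives at least one node besides $s$ and the
shrunk node. More precisely, their node sets satisfy $|V_1|,|V_2|\ge3$ and
$|V_1|+|V_2|=|V|+2$. So the recursion tree has at most $|V|$ leaves, and
its depth is at most $|V|+|E|$.


\section{{\Large\rm Capacitated and Skew-Symmetric Cases}} \label{sec:cor}

For completeness we derive the two other forms of the relation stated
in~\cite{BK-07}. The reductions are the ones used there.

Given capacities $c:E\to\Zset_+$ in a bidirected graph $G$, let $G^c$ have
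$c(e)$ parallel copies of each edge $e$, and let $\lambda_c(s)$ be the
least capacity of the cut of an $s$-set. A {\em free multiflow} assigns
nonnegative weights to finitely many $T$-walks so that the total weight on
each edge $e$, counted with the number of traversals, is at most $c(e)$.
Its {\em value} is the sum of the weights.

\begin{corollary} \label{cor:cap}
If $(G^c,T)$ is inner Eulerian, then the maximum value of a free multiflow
is $\frac12\sum_{s\in T}\lambda_c(s)$, and it is attained with integer
weights.
\end{corollary}

\begin{proof}
The walks with an end at $s$ have total weight at most $\lambda_c(s)$,
which gives the upper bound. A full packing in $G^c$ projects to a family
of $T$-walks of unit weight that attains it.
\end{proof}

A {\em skew-symmetric graph}~\cite{tut-67} is a loopless digraph $D$ whose
nodes and arcs are divided into pairs of {\em mates} $x,x'$ so that the
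mate of an arc from $x$ to $y$ goes from $y'$ to $x'$. Let its terminal set
$T$ be the disjoint union of $S$ and $S'$, where $|S|\ge2$. A directed
$T$-path is {\em essential} if its ends are not mates. For $s\in S$, let
$\tilde\lambda(s)$ be the least value of $d(X)$ over the sets $X=X'$ with
$X\cap T=\{s,s'\}$.

\begin{corollary} \label{cor:skew}
If $(D,T)$ is inner Eulerian, then the largest family of arc-disjoint
essential $T$-paths that is closed under taking mates has
$\frac12\sum_{s\in S}\tilde\lambda(s)$ members.
\end{corollary}

\begin{proof}
At most $\tilde\lambda(s)$ members have an end in $\{s,s'\}$, and each
member is counted for two nodes $s\in S$. This gives the upper bound.

Choose one representative from each pair of node mates, taking those in $S$
for the terminals. Identify every node and arc of $D$ with its mate. An
edge end keeps its direction if it was at a representative and is reversed
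otherwise. We obtain a bidirected graph $H$ such that $(H,S)$ is inner
Eulerian and $\tilde\lambda(s)=2\lambda_H(s)$ for $s\in S$.

An $S$-path of $H$ lifts to a directed walk in $D$. The lift passes through
the representative $x$ when the path arrives by an entering end and departs
by a leaving one, and through $x'$ in the opposite case. It uses just one
arc from each pair of mates involved. Shorten the lift to a simple path and
take this path together with its mate. Doing so for a full packing in $H$
yields $\sum_{s\in S}\lambda_H(s)=\frac12\sum_{s\in S}\tilde\lambda(s)$
arc-disjoint essential $T$-paths, as required.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BK-07}
M.A.~Babenko and A.V.~Karzanov, Free multiflows in bidirected and
skew-symmetric graphs, {\sl Discrete Appl. Math.} {\bf 155} (2007)
1715--1730; arXiv:math/0510463.

\bibitem{cher-77}
B.V.~Cherkassky, A solution of a problem on multicommodity flows in a
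network, {\sl Ekonomika i Matematicheskie Metody} {\bf 13} (1977) 143--151
(in Russian).

\bibitem{dir-66}
G.A.~Dirac, Short proof of Menger's graph theorem, {\sl Mathematika}
{\bf 13} (1966) 42--44.

\bibitem{EJ-70}
J.~Edmonds and E.L.~Johnson, Matching: a well-solved class of integer
linear programs, in: {\sl Combinatorial Structures and Their Applications},
Gordon and Breach, New York, 1970, pp.~89--92.

\bibitem{fra-89}
A.~Frank, On connectivity properties of Eulerian digraphs, {\sl Ann.
Discrete Math.} {\bf 41} (1989) 179--194.

\bibitem{IKN-98}
T.~Ibaraki, A.V.~Karzanov and H.~Nagamochi, A fast algorithm for finding a
maximum free multiflow in an inner Eulerian network and some
generalizations, {\sl Combinatorica} {\bf 18} (1998) 61--83.

\bibitem{joo-21}
A.~Jo\'o, The Lov\'asz--Cherkassky theorem in countable graphs,
arXiv:2102.04203.

\bibitem{kar-79}
A.V.~Karzanov, Combinatorial methods to solve cut-determined multiflow
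problems, in: {\sl Combinatorial Methods for Flow Problems}, Institute for
System Studies, Moscow, 1979, pp.~6--69 (in Russian).

\bibitem{lom-85}
M.V.~Lomonosov, Combinatorial approaches to multiflow problems, {\sl
Discrete Appl. Math.} {\bf 11} (1985) 1--93.

\bibitem{lov-76}
L.~Lov\'asz, On some connectivity properties of Eulerian graphs, {\sl Acta
Math. Acad. Sci. Hungar.} {\bf 28} (1976) 129--138.

\bibitem{tut-67}
W.T.~Tutte, Antisymmetrical digraphs, {\sl Canad. J. Math.} {\bf 19} (1967)
1101--1117.

\end{thebibliography}

\end{document}
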